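\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\geff}{g_{\mathit{eff}}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Degenerate square-tiled cyclic covers]
{Square-tiled cyclic covers with degenerate spectrum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D25, 37D40; Secondary: 32G15}
\keywords{Kontsevich--Zorich cocycle, square-tiled surfaces, cyclic covers}

\begin{document}

\begin{abstract}
G.~Forni, C.~Matheus and A.~Zorich determined all square-tiled cyclic
covers with maximally degenerate Kontsevich--Zorich spectrum. We give a
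short self-contained proof of their classification, and of their formulas
for the sums of the exponents. The exponents are computed by one application
of the mean value property of harmonic functions. A single sum of roots
of unity then shows that, for Abelian and quadratic differentials alike,
a cover with only one positive tautological-side exponent has degree at most eight.
This bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The Kontsevich--Zorich cocycle describes the parallel transport of
cohomology classes along Teichm\"uller geodesics. Over a Teichm\"uller
curve of Abelian differentials its top Lyapunov exponent is $1$, and the
spectrum is called maximally degenerate when no other exponent is positive.
G.~Forni \cite{ForniSurvey} discovered that this happens for a surface of
genus three, and G.~Forni and C.~Matheus \cite{FM} found an example in
genus four. Both are cyclic covers of a square pillow.

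The main result of G.~Forni, C.~Matheus and A.~Zorich \cite{FMZ} is the
complete list of such covers with maximally degenerate spectrum, for Abelian
differentials and for holomorphic and meromorphic quadratic differentials.
Their proof rests on the formula of A.~Eskin, M.~Kontsevich and A.~Zorich
\cite{EKZsum} for the sum of the exponents, which they evaluate using the
Veech groups and the cylinders of the covers. In the Abelian case an
estimate of the result leaves the covers of degrees $6$ to $14$ to be
checked. The holomorphic quadratic case is stated to be analogous.

The individual exponents are also known. They were expressed in
\cite{EKZcyclic} through degrees of Deligne extensions of line bundles,
and by A.~Wright \cite{Wright} through areas of Schwarz triangles. These
computations avoid \cite{EKZsum}, but both depend on the curvature formula
of M.~Kontsevich \cite{Kontsevich} and G.~Forni \cite{Forni}.

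In this paper we prove the whole classification without any of these
formulas. There are two steps. First, let $e^{\rho_s}$ be the norm of the
cocycle at time $s$ on an eigenspace of the deck group with indefinite
intersection form. We show that the average of $\log\cosh\rho_s$ is
\emph{exactly} $\Lambda\log\cosh s$, with an explicit $\Lambda>0$. Hence
$\Lambda$ is the exponent. Second, for a cover of degree $N$ the relevant
eigenspaces are indexed by $k\in\Z/N\Z$, and the $k$th one is indefinite
precisely when a certain product $D_k$ of four factors is positive. One has
$D_0=16$ and $\sum_kD_k\ge 2N$. Thus maximal degeneracy forces $N\le8$,
and the same sum identifies most of the surviving covers.

The outside facts we use are the Hodge decomposition for a compact Riemann
surface, classical properties of the Weierstrass function and of the second
Bernoulli polynomial, ergodicity of the geodesic flow, and the
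multiplicative ergodic theorem. The separate results of \cite{FMZ} on
indices of Veech groups and on spin parity are neither used nor reproved.

\smallskip
\noindent\textbf{Additional bibliographic remarks.}
The eigenspace decomposition of Section~\ref{s:flat} is classical; see
I.~Bouw \cite{Bouw}, and \cite{Wright} for its use on the holonomy cover.
The value of $\Lambda$ is that of \cite{EKZcyclic,Wright}, and
Lemma~\ref{l:norm} plays the role of the analysis at the cusps in
\cite{EKZcyclic}. Averaging over circles in a Teichm\"uller disc is the idea
of \cite{Kontsevich,Forni}. The quantity $\log\cosh\rho$ comes from the
formula of A.~Avila and J.~Bochi \cite{AB}, which sharpens an inequality of
M.~Herman. The sign of $D_k$ is a form of the classical definiteness
criterion for hypergeometric groups, see \cite{BH}. What we have not found
in the literature is the finite-time identity \eqref{e:exact} and the
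summation \eqref{e:count}.

Zero exponents of cyclic covers are studied through the second fundamental
form in \cite{FMZ2}. For Abelian differentials, M.~M\"oller \cite{Moeller}
and D.~Aulicino and C.~Norton \cite{AN} proved the much deeper fact that no
further examples exist among all Teichm\"uller curves.

\subsection{Reader's guide}
In Section~\ref{s:flat} we split the cohomology of a cyclic cover into
eigenspaces. Their exponents are computed in Section~\ref{ss:eigen}.
Section~\ref{ss:sum} recovers the sum formulas of \cite{FMZ}; it is not
needed afterwards. The classification is stated and proved in
Section~\ref{ss:degenerate}, and the covers of degree at most eight are
sorted by hand in Appendix~\ref{a:small}.

\section{Flat structure and cohomology of a cyclic cover}\label{s:flat}

\subsection{Cyclic covers and their holonomy covers}
Fix an integer $N>1$ and a quadruple of integers $a=(a_1,\dots,a_4)$ with
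\[
0<a_j\le N,\qquad \gcd(N,a_1,\dots,a_4)=1,\qquad
a_1+\dots+a_4\equiv0\pmod N .
\]
Let $M=M_N(a)$ be the compact Riemann surface $w^N=\prod_j(z-z_j)^{a_j}$,
where $z_1,\dots,z_4\in\C$ are distinct, and let $g$ be its genus. We endow
$M$ with the pullback $q$ of $q_0=c_0\,(dz)^2/\prod_j(z-z_j)$. The
parameters $c_0,z_j$ are chosen so that $q_0$ makes the sphere a square
pillow with corners $z_j$.

Put $d_j=\gcd(N,a_j)$. Above $z_j$ there are $d_j$ points, at which $q$ has
order $N/d_j-2$. This determines the stratum, and shows that $q$ has poles
exactly when some $a_j$ equals $N$. We say that two covers have the same
\emph{type} if their quadruples differ by a permutation and by
multiplication by a unit modulo $N$.

Consider the group of all $t\in(\R/\Z)^4$ whose coordinates have sum zero.
We always represent the coordinates by numbers $t_j\in[0,1)$, and we set
\[
\sigma(t)=t_1+\dots+t_4\in\{0,1,2,3\},\qquad
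f_t=\prod_{j=1}^4(z-z_j)^{-t_j}.
\]
Let $G$ be the subgroup generated by $\alpha=a/N$, which has order $N$, and
by $h=(\frac12,\frac12,\frac12,\frac12)$. The functions $f_t$, $t\in G$,
generate over $\C(z)$ the function field of an Abelian cover $X$ of the
sphere. The deck group of $X$ has character group $G$, and the subgroup
$\langle\alpha\rangle$ corresponds to the intermediate cover $M$.

Since $q_0=c_0(f_h\,dz)^2$, the differential $q$ is a square on $M$ if and
only if $h\in\langle\alpha\rangle$. If $h=k\alpha$, then $k\alpha$ has
order two, so $k\equiv N/2$. The condition therefore means that $N$ is even
and all $a_j$ are odd. In this \emph{Abelian case} $X=M$, and the
nonnegative exponents of $H^1=H^1(M)$ are written
$\lambda_1\ge\dots\ge\lambda_g$.

In the remaining \emph{quadratic case}, $X\to M$ is the holonomy double
cover. Then $H^1(X)$ splits into the invariant part $H^1_+=H^1(M)$ and the
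anti-invariant part $H^1_-$, of dimension $2\geff$. Their nonnegative
exponents are written $\lambda^+_1\ge\dots\ge\lambda^+_g$ and
$\lambda^-_1\ge\dots\ge\lambda^-_{\geff}$.

\subsection{Eigenspaces of the deck group}
We use complex coefficients, which changes neither the exponents nor their
multiplicities. Let $V_t\subset H^1(X,\C)$ be the subspace on which the
deck group acts as it does on $f_t$. Then
\begin{equation}\label{e:split}
H^1(M,\C)=\bigoplus_{k\in\Z/N\Z}V_{k\alpha},\qquad
W:=\bigoplus_{k\in\Z/N\Z}V_{h+k\alpha}.
\end{equation}
The space $W$ is $H^1$ in the Abelian case and $H^1_-$ in the quadratic
case, so the two cases can be treated together.

The Hermitian form $\langle u,v\rangle=\frac i2\int_Xu\wedge\bar v$ is
positive on $V_t^{1,0}$ and negative on its orthogonal complement
$V_t^{0,1}$. The Hodge norm is obtained by reversing the sign of the form on
$V_t^{0,1}$. Call $t$ \emph{indefinite} if all $t_j$ are nonzero and
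$\sigma(t)=2$.

\begin{lemma}\label{l:dim}
One has $\dim V_t^{1,0}=\max(\sigma(t)-1,0)$ and
$V_t^{0,1}=\overline{V_{-t}^{1,0}}$. If $t$ is indefinite, both spaces are
lines. Otherwise at least one of them vanishes.
\end{lemma}

\begin{proof}
The meromorphic forms with the character of $f_t$ are the forms
$r(z)f_t\,dz$ with $r$ rational. Such a form is holomorphic if and only if
it is square integrable, that is, if and only if $r$ is a polynomial of
degree at most $\sigma(t)-2$. Complex conjugation inverts characters, which
gives the second formula. Finally, $\sigma(t)+\sigma(-t)$ is the number of
nonzero coordinates of $t$. So both terms are at least $2$ exactly when $t$
is indefinite.
\end{proof}

\subsection{The Teichm\"uller curve}\label{ss:curve}
Up to scale, the pillow is the quotient of the torus $\C/(\Z+i\Z)$ by
$\pm1$, and any one of its corners may be taken as the image of the origin.
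Deforming the lattice linearly to $\Z+\tau\Z$, with $\tau$ in the upper
half-plane $\HH$, deforms $X$ to a cover $X_\tau$. This is the
Teichm\"uller disc. The Gauss--Manin connection identifies all the spaces
$H^1(X_\tau,\C)$, together with the subspaces $V_t$ and the Hermitian form.
Only the Hodge decomposition and the Hodge norm depend on $\tau$.

The Teichm\"uller metric on $\HH$ has curvature $-4$, so the distance $s$
between $\tau_0$ and $\tau$ is given by
\begin{equation}\label{e:dist}
\cosh s=\frac{|\tau-\bar\tau_0|}{2\sqrt{\Im\tau\,\Im\tau_0}}\,.
\end{equation}
Along the geodesic from $\tau_0$ to $\tau$, the cocycle is the identity map
of the cohomology, from the Hodge norm at $\tau_0$ to the Hodge norm at
$\tau$.

The group $\Gamma=\Gamma(2)/\{\pm1\}$ is free. Its generators act on the
pillow by affine maps fixing each corner. These maps act trivially on the
homology of the four-punctured sphere, so they lift to affine maps of $X$
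commuting with the deck group. Hence each $V_t$ defines a flat bundle over
$\mathcal C=\Gamma\backslash\HH$. This curve is a finite cover of the
Teichm\"uller curve of $M$, and we may compute the exponents on it. Let
$\mu$ be the Liouville probability measure on its unit tangent bundle. It
is invariant and ergodic under the geodesic flow.

\section{Lyapunov exponents}

\subsection{Exponents of an eigenspace}\label{ss:eigen}
Define
\[
\Lambda(t)=2\min_{1\le j\le4}\min(t_j,1-t_j)>0
\]
when $t$ is indefinite, and $\Lambda(t)=0$ otherwise.

\begin{theorem}\label{t:eigen}
If $t\in G$ is not indefinite, all Lyapunov exponents of $V_t$ vanish. If
$t$ is indefinite, the exponents of $V_t$ are $\pm\Lambda(t)$. More
precisely, the cocycle at time $s\ge0$ then has singular values
$e^{\pm\rho_s}$, where $\rho_s\ge0$ and
\begin{equation}\label{e:exact}
\int\log\cosh\rho_s\,d\mu=\Lambda(t)\log\cosh s .
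\end{equation}
\end{theorem}

If $t$ is not indefinite, then by Lemma~\ref{l:dim} the Hodge norm on $V_t$
is $|\langle v,v\rangle|^{1/2}$. It does not depend on $\tau$, which proves
the first assertion.

Let now $t$ be indefinite, and write $\Lambda=\Lambda(t)$. Conjugation is
an isometry from $V_t$ to $V_{-t}$. Replacing $t$ by $-t$ if necessary, and
renumbering the corners, we may assume that $\Lambda=2(1-t_4)$. Then
$t_j\ge1-t_4$ for every $j$, and $\sigma(t)=2$ gives
\begin{equation}\label{e:pairs}
t_1+t_2\le1,\qquad t_1+t_3\le1,\qquad t_2+t_3\le1 .
\end{equation}
Put the origin of the torus at the fourth corner, and take the Weierstrass
function of $\Z+\tau\Z$ as the coordinate $z$ on the sphere. The fourth
corner is then $\infty$, and the others are the half-period values
$e_1(\tau),e_2(\tau),e_3(\tau)$, numbered accordingly. After this M\"obius
change of coordinate, $f_t\,dz$ becomes a constant multiple of
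\[
\omega_\tau=\prod_{j=1}^3\bigl(z-e_j(\tau)\bigr)^{-t_j}\,dz ,
\]
so $\omega_\tau$ spans $V_t^{1,0}$ at $\tau$. Since $\HH$ is simply
connected, we can choose the branch continuously in $\tau$. The periods of
$\omega_\tau$ are integrals of a function holomorphic in $\tau$ over
contours which are locally independent of $\tau$. Thus
$\tau\mapsto\omega_\tau\in V_t$ is holomorphic.

\begin{lemma}\label{l:norm}
The function
$\varphi(\tau)=\log\langle\omega_\tau,\omega_\tau\rangle-\Lambda\log\Im\tau$
is $\Gamma$-invariant and integrable on $\mathcal C$.
\end{lemma}

\begin{proof}
We have $\langle\omega_\tau,\omega_\tau\rangle=|G|\,I(e(\tau))$, where
\[
I(e)=\int_\C\prod_{j=1}^3|z-e_j|^{-2t_j}\,dA(z).
\]
Since $2-2(t_1+t_2+t_3)=-\Lambda$, rescaling $z$ gives
$I(\kappa e)=|\kappa|^{-\Lambda}I(e)$. An element
$\tau\mapsto(a\tau+b)/(c\tau+d)$ of the modular group divides $\Im\tau$ by
$|c\tau+d|^2$. It multiplies the $e_j$ by $(c\tau+d)^2$ and permutes them,
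the permutation being trivial on $\Gamma$. The two factors cancel in
$\varphi$, so $\varphi$ is $\Gamma$-invariant.

For the same reason, it suffices to prove integrability on the standard
fundamental domain of the modular group, for every numbering of the $e_j$.
As $y=\Im\tau\to\infty$ in this domain, one of the $e_j$ tends to
$2\pi^2/3$. The other two, say $e_1$ and $e_2$, tend to $-\pi^2/3$, and
their distance is $\delta\sim16\pi^2e^{-\pi y}$ (see
\cite[Chapters 20--21]{WW}). The contribution of $|z-e_1|\ge1$ to $I$
therefore lies between two positive constants, because $t_3<1$ and
$t_1+t_2+t_3>1$. By rescaling, the disc $|z-e_1|\le2\delta$ contributes
$O(\delta^{2-2t_1-2t_2})$, which is $O(1)$ by \eqref{e:pairs}. On the
remaining annulus the integrand is $O(|z-e_1|^{-2})$, again by
\eqref{e:pairs}, and the contribution is $O(\log(1/\delta))=O(y)$.

Hence $\varphi=O(\log y)$ as $y\to\infty$. This is integrable with respect
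to $dx\,dy/y^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:eigen}]
Fix $\tau_0$ and $\tau$ at distance $s$. Let $u_+,u_-$ be unit vectors
spanning $V_t^{1,0}$ and $V_t^{0,1}$ at $\tau_0$. After adjusting phases,
the corresponding unit vectors at $\tau$ are
\[
u_+\cosh\rho+u_-\sinh\rho\qquad\text{and}\qquad u_+\sinh\rho+u_-\cosh\rho
\]
for some $\rho\ge0$. So the cocycle has singular values $e^{\pm\rho}$, and
\begin{equation}\label{e:rho}
\cosh\rho=\frac{|\langle\omega_\tau,\omega_{\tau_0}\rangle|}
{\sqrt{\langle\omega_\tau,\omega_\tau\rangle
\langle\omega_{\tau_0},\omega_{\tau_0}\rangle}}\,.
\end{equation}
In particular the holomorphic function
$\tau\mapsto\langle\omega_\tau,\omega_{\tau_0}\rangle$ has no zeroes.
Therefore
\[
F(\tau)=\log|\langle\omega_\tau,\omega_{\tau_0}\rangle|
-\Lambda\log\frac{|\tau-\bar\tau_0|}{2}
\]
is harmonic on $\HH$, and $F(\tau_0)=\varphi(\tau_0)$. Comparing
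\eqref{e:rho} with \eqref{e:dist}, we find
\[
\log\cosh\rho-\Lambda\log\cosh s
=F(\tau)-\tfrac12\varphi(\tau_0)-\tfrac12\varphi(\tau).
\]
Average over the circle of radius $s$ about $\tau_0$, with the uniform
measure on directions. By the mean value property, the right-hand side
averages to one half of the difference between $\varphi(\tau_0)$ and the
mean of $\varphi$ on the circle. Now integrate over $\tau_0\in\mathcal C$.
The two terms cancel, since $\varphi$ is integrable and the geodesic flow
preserves $\mu$. This proves \eqref{e:exact}.

The Schwarz lemma, applied to the holomorphic map $\tau\mapsto\C\omega_\tau$
into the disc of positive lines, gives $\rho_s\le s$. So the multiplicative
ergodic theorem applies, and the two exponents are
$\pm\lim_{s\to\infty}\frac1s\int\rho_s\,d\mu$. Since
$0\le x-\log\cosh x\le\log2$ for $x\ge0$, this limit is $\Lambda$ by
\eqref{e:exact}.
\end{proof}

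By \eqref{e:split}, the positive exponents of $H^1(M)$, listed with
multiplicity, are the nonzero numbers among $\Lambda(k\alpha)$,
$k\in\Z/N\Z$. Those of $W$ are the nonzero numbers among
$\Lambda(h+k\alpha)$. The top exponent of $W$ is $\Lambda(h)=1$.

\subsection{Sums of the exponents}\label{ss:sum}

\begin{corollary}[\cite{FMZ}]\label{c:sum}
Put $E=\frac N6+\frac1{6N}\sum_{j=2}^4\gcd(N,a_1+a_j)^2$. The sum of the
positive exponents of $H^1(M)$ is
\[
E-\frac1{6N}\sum_{j=1}^4d_j^2 ,
\]
and the sum of the positive exponents of $W$ is
\[
E-\frac1{6N}\sum_{N/d_j\ \mathrm{even}}d_j^2
+\frac1{12N}\sum_{N/d_j\ \mathrm{odd}}d_j^2 .
\]
\end{corollary}

\begin{proof}
Let $\beta$ be the $1$-periodic function equal to $x(1-x)$ on $[0,1]$. We
claim that
\begin{equation}\label{e:beta}
\Lambda(t)=\sum_{j=1}^4\beta(t_j)-\sum_{j=2}^4\beta(t_1+t_j).
\end{equation}
Both sides are invariant under permutations and under $t\mapsto-t$. If $t$
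is not indefinite, we may thus assume $\sigma(t)\le1$, and then both sums
equal $2\sum_{i<j}t_it_j$. If $t$ is indefinite, we may assume
$\Lambda(t)=2(1-t_1)$. Put $x_j=t_j-\frac12$, so that $\sum x_j=0$ and
$0\le x_1+x_j<1$. The first sum is then $1-\sum x_j^2$ and the second is
$2x_1-\sum x_j^2$. This proves \eqref{e:beta}.

The periodic Bernoulli function $B=\frac16-\beta$ satisfies
$\sum_{r=0}^{m-1}B(x+r/m)=B(mx)/m$. Hence, for an integer $c$ with
$\gcd(N,c)=d$,
\[
\sum_{k\in\Z/N\Z}B\Bigl(x+\frac{kc}N\Bigr)=\frac{d^2}N\,B\Bigl(\frac{Nx}d\Bigr).
\]
Sum \eqref{e:beta} over $t=k\alpha$ and over $t=h+k\alpha$, and use
$B(0)=\frac16$ and $B(\frac12)=-\frac1{12}$.
\end{proof}

\subsection{Maximally degenerate spectra}\label{ss:degenerate}
We call the cover \emph{degenerate} if $\Lambda(h)=1$ is the only positive
exponent of $W$, counted with multiplicity. By Theorem~\ref{t:eigen}, this
means that $h+k\alpha$ is not indefinite for any $k\not\equiv0\pmod N$. The
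next three theorems make up the classification of \cite{FMZ}. We prove them
together.

\begin{theorem}[Abelian differentials]\label{t:abelian}
In the Abelian case, the degenerate covers are the torus $M_2(1,1,1,1)$ and
the covers of the types
\[
M_4(1,1,1,1)\in\mathcal H(1,1,1,1),\qquad M_6(1,1,1,3)\in\mathcal H(2,2,2).
\]
Every other cover has $g\ge2$ and $\lambda_2>0$.
\end{theorem}

\begin{theorem}[Holomorphic quadratic differentials]\label{t:holo}
In the quadratic case with all $a_j<N$, the degenerate covers are those of
type $M_4(3,2,2,1)\in\cQ(2,2)$, for which $\geff=1$, and those of the types
\begin{gather*}
M_5(2,1,1,1)\in\cQ(3^4),\qquad M_6(5,3,2,2)\in\cQ(4,1^4),\\
M_8(4,2,1,1),\ M_8(7,4,3,2)\in\cQ(6,6,2,2).
\end{gather*}
Every other cover has $\geff\ge2$ and $\lambda^-_2>0$. Degenerate or not,
every cover has $\lambda_1^+>0$.
\end{theorem}

\begin{theorem}[Meromorphic quadratic differentials]\label{t:mero}
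Suppose that some $a_j$ equals $N$. Then all exponents of $H^1_+$ vanish.
The degenerate covers are those of type $M_2(2,2,1,1)\in\cQ(-1^4)$, for
which $\geff=1$, and those of the types
\[
M_3(3,1,1,1)\in\cQ(1^3,-1^3),\qquad M_4(4,2,1,1)\in\cQ(2^2,-1^4).
\]
Every other cover has $\geff\ge2$ and $\lambda_2^->0$.
\end{theorem}

The proof uses the product
\[
D(t)=\prod_{j=1}^4\bigl(1-e^{2\pi it_j}\bigr)
=16\,(-1)^{\sigma(t)}\prod_{j=1}^4\sin\pi t_j .
\]
The second expression shows that $D(t)$ is real, and that
\begin{equation}\label{e:sign}
D(t)>0\quad\text{if and only if}\quad t\text{ is indefinite.}
\end{equation}
Let $\mathcal J$ be the set of all $J\subset\{1,2,3,4\}$ such that
$\sum_{j\in J}a_j\equiv0\pmod N$. It contains the empty set and is closed
under complements. So $|\mathcal J|$ is even and at least $2$.

\begin{proposition}\label{p:bound}
A degenerate cover satisfies $N|\mathcal J|\le16$, and in particular
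$N\le8$. If $N=8$, then for every $k\not\equiv0$ some $ka_j$ is congruent
to $4$ modulo $8$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/N}$ and
$D_k=D(h+k\alpha)=\prod_j(1+\zeta^{ka_j})$. Expanding the product and
summing over $k$, we get
\begin{equation}\label{e:count}
\sum_{k\in\Z/N\Z}D_k=N|\mathcal J| .
\end{equation}
Here $D_0=16$. For a degenerate cover all other terms are nonpositive, by
\eqref{e:sign}. If $N=8$, they must all vanish.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:abelian}, \ref{t:holo} and \ref{t:mero}]
By Proposition~\ref{p:bound} we may assume $N\le8$. Appendix~\ref{a:small}
shows that the degenerate covers are then exactly those of the eleven types
listed. Any other cover has a second positive exponent on $W$, so that
$\dim W\ge4$. The strata are read off from the numbers $d_j$. For
$M_2(1,1,1,1)$, $M_4(3,2,2,1)$ and $M_2(2,2,1,1)$ one has
$\sigma(h+k\alpha)\le1$ for all $k\not\equiv0$. So $W^{1,0}$ is a line in
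these three cases, by Lemma~\ref{l:dim}.

It remains to consider $H^1_+$. If some $a_j=N$, every $k\alpha$ has a zero
coordinate, and all exponents vanish by Theorem~\ref{t:eigen}. If all
$a_j<N$, then $\mathcal J$ contains no set with one or three elements, and
\[
\sum_{k\in\Z/N\Z}D(k\alpha)=N\sum_{J\in\mathcal J}(-1)^{|J|}=N|\mathcal J|>0 .
\]
Hence some $k\alpha$ is indefinite, and $\lambda_1^+>0$.
\end{proof}

\begin{remark}
In \cite{FMZ} the inequality $\lambda_1^+>0$ is quoted from \cite{EKZsum}.
A geometric proof of the criterion for the vanishing of the exponents of
$H^1_+$ was given by J.~Grivaux and P.~Hubert \cite{GH}.
\end{remark}

\appendix
\section{Covers of degree at most eight}\label{a:small}

Call a quadruple of residues modulo $N$ \emph{balanced} if it has integer
representatives $b_j$ with $|b_j|<N/2$ and $\sum b_j=0$. Writing
$t_j=\frac12+b_j/N$, we see that $h+k\alpha$ is indefinite exactly when
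$ka$ is balanced. So the cover is degenerate if and only if no nonzero
multiple of $a$ is balanced. This condition depends only on the type.

A quadruple with sum $0$ modulo $N$ is unbalanced precisely when it has an
entry $N/2$, or when its representatives in $(-N/2,N/2)$ add up to $\pm N$.
For even $N$, the number of odd entries of $a$ is two or four. For a
degenerate cover with $N\ge5$, Proposition~\ref{p:bound} gives
$|\mathcal J|=2$; that is, no entry of $a$ is zero and no two entries are
opposite. Quadruples below are written up to order.

\smallskip\noindent\emph{Degree $2$.}
The only quadruples are $(1,1,1,1)$ and $(0,0,1,1)$. Both have an entry
$N/2$, so both are degenerate.

\smallskip\noindent\emph{Degree $3$.}
The nonzero multiples are $\pm a$. They are unbalanced exactly when
$a=\pm(0,1,1,1)$.

\smallskip\noindent\emph{Degree $4$.}
The multiple $2a$ always has an entry $2$, so the cover is degenerate
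exactly when $a$ is unbalanced. If $a$ has no entry $2$, this means
$a=\pm(1,1,1,1)$. Otherwise $a$ has exactly two odd entries, and it is
$(3,2,2,1)$ or $\pm(0,2,1,1)$.

\smallskip\noindent\emph{Degrees $5$ and $7$.}
There are at most three pairs of opposite nonzero residues, so two entries
of a degenerate quadruple coincide. Multiplying by a unit, we get
$a=(1,1,b,c)$ with $b+c\equiv-2$ and $b,c\not\equiv0,-1$. For $N=5$ this
leaves $(1,1,1,2)$. It is degenerate, because it and its double
$(2,2,2,-1)$ both add up to $5$. For $N=7$ it leaves $(1,1,1,-3)$, which is
balanced, and $(1,1,2,3)$, whose double $(2,2,-3,-1)$ is balanced.

\smallskip\noindent\emph{Degree $6$.}
By the case of degree $3$, the multiples $\pm2a$ are unbalanced exactly when
$a\equiv\pm(0,1,1,1)$ modulo $3$. As no entry is zero, one entry is $3$.
After a change of sign the others are $1$ or $4$. By parity, $a=(3,1,1,1)$
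or $a=(3,1,4,4)=-(3,5,2,2)$. Both are degenerate, since their odd multiples
have an entry $3$.

\smallskip\noindent\emph{Degree $8$.}
By Proposition~\ref{p:bound} with $k=1,2,4$, the quadruple has an entry
$4$, an entry $\pm2$ and an odd entry. Up to sign it is $(4,2,b,c)$, with
$b,c$ odd and $b+c\equiv2$. This gives $(4,2,1,1)$, its multiple
$5\cdot(4,2,1,1)=(4,2,5,5)$, and $(4,2,3,7)$. They are degenerate, since
each of their nonzero multiples has an entry $4$.

\smallskip
Writing $N$ in place of $0$, we obtain exactly the eleven types of
Theorems~\ref{t:abelian}, \ref{t:holo} and~\ref{t:mero}.

\begin{thebibliography}{99}

\bibitem{AN} D.~Aulicino and C.~Norton,
\emph{Shimura--Teichm\"uller curves in genus 5},
J. Mod. Dyn. \textbf{16} (2020), 255--288.

\bibitem{AB} A.~Avila and J.~Bochi,
\emph{A formula with some applications to the theory of Lyapunov exponents},
Israel J. Math. \textbf{131} (2002), 125--137.

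\bibitem{BH} F.~Beukers and G.~Heckman,
\emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$},
Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{Bouw} I.~Bouw,
\emph{The $p$-rank of ramified covers of curves},
Compositio Math. \textbf{126} (2001), 295--322.

\bibitem{EKZcyclic} A.~Eskin, M.~Kontsevich and A.~Zorich,
\emph{Lyapunov spectrum of square-tiled cyclic covers},
J. Mod. Dyn. \textbf{5} (2011), 319--353.

\bibitem{EKZsum} A.~Eskin, M.~Kontsevich and A.~Zorich,
\emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the
Teichm\"uller geodesic flow},
Publ. Math. IH\'ES \textbf{120} (2014), 207--333.

\bibitem{Forni} G.~Forni,
\emph{Deviation of ergodic averages for area-preserving flows on surfaces of
higher genus}, Ann. of Math. \textbf{155} (2002), 1--103.

\bibitem{ForniSurvey} G.~Forni,
\emph{On the Lyapunov exponents of the Kontsevich--Zorich cocycle},
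Handbook of Dynamical Systems, Vol.~1B, Elsevier, 2006, 549--580.

\bibitem{FM} G.~Forni and C.~Matheus,
\emph{An example of a Teichm\"uller disk in genus 4 with degenerate
Kontsevich--Zorich spectrum}, arXiv:0810.0023.

\bibitem{FMZ} G.~Forni, C.~Matheus and A.~Zorich,
\emph{Square-tiled cyclic covers},
J. Mod. Dyn. \textbf{5} (2011), 285--318.

\bibitem{FMZ2} G.~Forni, C.~Matheus and A.~Zorich,
\emph{Lyapunov spectrum of invariant subbundles of the Hodge bundle},
Ergodic Theory Dynam. Systems \textbf{34} (2014), 353--408.

\bibitem{GH} J.~Grivaux and P.~Hubert,
\emph{Loci in strata of meromorphic differentials with fully degenerate
Lyapunov spectrum}, arXiv:1307.3481.

\bibitem{Kontsevich} M.~Kontsevich,
\emph{Lyapunov exponents and Hodge theory},
The Mathematical Beauty of Physics, World Scientific, 1997, 318--332.

\bibitem{Moeller} M.~M\"oller,
\emph{Shimura and Teichm\"uller curves},
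J. Mod. Dyn. \textbf{5} (2011), 1--32.

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson,
\emph{A Course of Modern Analysis}, 4th ed., Cambridge Univ. Press, 1927.

\bibitem{Wright} A.~Wright,
\emph{Schwarz triangle mappings and Teichm\"uller curves: abelian
square-tiled surfaces}, J. Mod. Dyn. \textbf{6} (2012), 405--426.

\end{thebibliography}

\end{document}
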